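\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hw}{\mathcal{H}_w}
\newcommand{\Wc}{\mathcal{W}_c}
\newcommand{\Wd}{\mathcal{W}_d}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\eoe}{\hfill$\triangle$}

\title{Forward Invariance of Sets for Hybrid Dynamical Systems:\\
A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the theorem of Chai and Sanfelice that gives tangent cone
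conditions for robust forward invariance of a set for a hybrid inclusion.
The theorem is false as stated, even for closed convex sets and an affine flow
map. We show that, under its original hypotheses, it can fail only at two
exceptional sets of points, both defined from the data of the system. When these
sets are empty, both of its conclusions hold. The proof applies one classical
nearest-point estimate twice: to a given flow, to keep it in the set, and to an
ordinary differential equation, to continue a solution. It uses no viability
theorem, no weak invariance result, and no classification of maximal solutions.
Examples show that neither exceptional set can be ignored.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

A safety requirement often asks that the state of a system never leave a given
set, whatever disturbance acts on it. For differential equations, tests for this
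property go back to Nagumo \cite{Nagumo}, Bony \cite{Bony}, and Brezis
\cite{Brezis}. Redheffer \cite{Redheffer} unified the last two results by
estimating the distance from a solution to the set. The corresponding theory for
differential inclusions is in \cite{Aubin,CLSW}. It has two parts: an invariance
theorem, which keeps every solution in the set, and a viability theorem, which
constructs a solution in the set.

For systems that also jump, Aubin et al.\ \cite{ALQSS} treat impulse differential
inclusions without disturbances. Chai and Sanfelice \cite{CS1} consider hybrid
inclusions in the sense of \cite{GST}, with disturbances subject to
state-dependent constraints. Their main result on robust forward invariance,
\cite[Theorem 4.15]{CS1}, is applied to control design in \cite{CS2}.\footnote{All
statements and numbers quoted from \cite{CS1} refer to its arXiv text.}
It waives the tangent cone condition wherever the flow map points out of the flow
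set. Its proof combines a Dini derivative estimate, a weak invariance theorem for
an auxiliary system, a classification of maximal solutions, and the viability
theorem in the form of \cite[Proposition 6.10]{GST}.

Later work shows that the boundary of the flow set needs care. Maghenem and
Sanfelice \cite{MS} give barrier function conditions, the basic one of which is
imposed on a neighborhood outside the set. The closest work to ours is that of
Reynaud et al.\ \cite{Reynaud}, on constrained differential inclusions without
jumps or disturbances. They isolate a set of critical boundary points and use
transversality to ensure that the points nearest to a departing solution lie
where the tangent condition is available. We take the same local point of view.

\subsection{Contributions}

We seek a short proof of \cite[Theorem 4.15]{CS1}, which concerns the system
\begin{equation}\label{eq:H}
\Hw\quad
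\begin{cases}
(x,w_c)\in C_w & \dot x\in F_w(x,w_c)\\
(x,w_d)\in D_w & x^+\in G_w(x,w_d).
\end{cases}
\end{equation}
We do not prove that theorem as printed, because it is false. Our results are the
following.
\begin{enumerate}
\item \emph{Counterexamples.} Both conclusions of the theorem can fail under its
hypotheses (Examples~\ref{ex:L}--\ref{ex:closed}).
\item \emph{A correct statement with the same hypotheses.} A solution can leave
the set only from an explicit set $E_1$, and can get stuck only in an explicit set
$E_2$ (Theorem~\ref{thm:main}). A point belongs to one of these sets only if a
property used without justification in \cite{CS1} fails there.
\item \emph{A short, self-contained proof.} The Lipschitz hypothesis, which
\cite{CS1} uses only to keep solutions in the set, also provides their
continuation. As a result, one lemma replaces all four ingredients listed above.
The only existence result needed is Picard's theorem.
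\end{enumerate}
The tools are classical. Lemma~\ref{lem:near} is the argument of Bony and
Redheffer, and Lemma~\ref{lem:sel} combines Steiner's selection
\cite[Section 9.4]{AF} with McShane's extension \cite{McShane}. Extending a
Lipschitz vector field off a closed set and then invoking invariance is also a
known device; see, e.g., \cite[Section 3]{Sturm}, and see \cite{Osinenko} for
Steiner selections in constructive viability theory. Our contribution is the
corrected statement and its reduction to these two lemmas, both of which are
proved in full.

\subsection{Organization and Notation}

Section~\ref{sec:prelim} defines solutions. Section~\ref{sec:notions} recalls the
claim in \cite{CS1} and gives the counterexamples. The corrected results and their
proofs are in Section~\ref{sec:main}.

\medskip\noindent\textbf{Notation:}
We write $\B$ for the closed Euclidean unit ball, and $\cl A$ and $\partial A$ for
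the closure and boundary of $A\subset\R^n$. For $x\in\cl A$, the tangent cone
$T_A(x)$ is the set of vectors $u$ for which there are $u_i\to u$ and
$h_i\searrow0$ with $x+h_iu_i\in A$. It is closed and equals $T_{\cl A}(x)$.
For a nonempty closed set $S$, $|x|_S$ is the distance from $x$ to $S$, and
$P_S(x)$ is the set of points of $S$ nearest to $x$. By the triangle inequality,
\begin{equation}\label{eq:near}
|y-\xi|\le 2|x-\xi|\qquad\text{for all }\xi\in S,\ y\in P_S(x).
\end{equation}
The projection of a set of pairs $(x,w)$ onto the state space is denoted by $\Pi$.

\section{Preliminaries}\label{sec:prelim}

In \eqref{eq:H}, $C_w\subset\R^n\times\Wc$ and $D_w\subset\R^n\times\Wd$, where
$\Wc$ and $\Wd$ are subsets of Euclidean spaces. The maps $F_w$ and $G_w$ have
nonempty values on $C_w$ and $D_w$, respectively. We set
\[
C:=\Pi(C_w),\qquad D:=\Pi(D_w),\qquad \Psi(x):=\{w_c:(x,w_c)\in C_w\}.
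\]
The system is \emph{nominal} if $\Wc=\Wd=\{0\}$, in which case its data are written
$(C,F,D,G)$. A hybrid time domain is a finite or infinite union of sets
$I^j\times\{j\}$, where $I^j=[t_j,t_{j+1}]$ and $0=t_0\le t_1\le\cdots$, except
that the last interval, if there is one, may be open to the right or unbounded.

\begin{definition}[solution pairs]
Let $\phi$ and $w=(w_c,w_d)$ be defined on the same hybrid time domain, with each
$\phi(\cdot,j)$ locally absolutely continuous and each $w(\cdot,j)$ measurable and
locally essentially bounded. Then $(\phi,w)$ is a \emph{solution pair} if
$(\phi,w_c)(0,0)\in\cl{C_w}$ or $(\phi,w_d)(0,0)\in D_w$, and
\begin{enumerate}[label=(S\arabic*)]
\item $(\phi,w_c)\in C_w$ everywhere, and $\dot\phi\in F_w(\phi,w_c)$ almost
everywhere, in the interior of each $I^j$;
\item $(\phi,w_d)(t,j)\in D_w$ and $\phi(t,j+1)\in G_w(\phi(t,j),w_d(t,j))$
whenever $(t,j)$ and $(t,j+1)$ are in the domain.
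\end{enumerate}
The pair is \emph{nontrivial} if its domain has more than one point,
\emph{complete} if its domain is unbounded, and \emph{maximal} if it has no proper
extension. It \emph{stays in} $K$ if all values of $\phi$ are in $K$.
\end{definition}

The value of $w$ at the last point of a domain has not yet acted on the state. As
the proofs in \cite{CS1} do tacitly, we allow this value to be reassigned when a
pair is extended.

\section{Robust and Nominal Forward Invariance}\label{sec:notions}

\begin{definition}[robust forward (pre-)invariance]
A set $K\subset\R^n$ is \emph{robustly forward pre-invariant} if every maximal
solution pair from $K$ stays in $K$. It is \emph{robustly forward invariant} if,
in addition, a solution pair starts from each point of $K$ and every maximal
solution pair from $K$ is complete. For nominal systems, the word ``robustly'' is
dropped.
\end{definition}

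Given $K$, define
\[
S:=K\cap C,\quad
L_w:=\{(x,w_c)\in C_w: x\in\partial C,\ F_w(x,w_c)\cap T_C(x)=\emptyset\},\quad
\Lambda:=K\cap\Pi(L_w).
\]

\begin{assumption}[hypotheses of {\cite[Theorem 4.15]{CS1}}]\label{as:data}
\leavevmode
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $K\subset\cl C\cup D$, the set $S$ is closed, and $0\in\Psi(x)$
for every $x\in C$. On $(K\times\Wc)\cap C_w$, the map $F_w$ is outer
semicontinuous, locally bounded, and convex valued.
\item\label{A2} Each point of $C$ has a neighborhood $V$ and a constant $\lambda$
such that\footnote{This is the usual two-point form of local Lipschitz continuity,
uniform in $w_c$. It is the form used in the proof in \cite{CS1}.}
\[
F_w(x,w_c)\subset F_w(y,w_c)+\lambda|x-y|\B
\qquad\text{for all }x,y\in V,\ w_c\in\Psi(x)\cap\Psi(y).
\]
\item\label{A3} $G_w(x,w_d)\subset K$ for every $(x,w_d)\in D_w$ with $x\in K$.
\item\label{A4} $F_w(x,w_c)\subset T_S(x)$ for every $(x,w_c)\in C_w\setminus L_w$
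with $x\in\partial S$.
\end{enumerate}
\end{assumption}

Since $T_S(x)=\R^n$ at interior points, \ref{A4} extends to all $x\in S$.
The claim in \cite[Theorem 4.15]{CS1} is that Assumption~\ref{as:data} makes $K$
robustly forward pre-invariant, and that $K$ is robustly forward invariant if,
moreover, $\Lambda\subset D$ and
\begin{enumerate}
\item[$(\star)$] no maximal solution pair that starts in $S$ and stays in $K$ has
a bounded domain whose last interval is open to the right.\footnote{This ending is
case b.2 of \cite[Proposition 3.4]{CS1}.}
\end{enumerate}
The proof given there also uses \cite[Assumption 4.14]{CS1}, namely,
\begin{enumerate}
\item[(U)] each $\xi\in\partial K\cap C$ has a neighborhood on which
$\Psi(x)\subset\Psi(\xi)$.
\end{enumerate}
Condition $(\star)$ holds when $\Wc$ is bounded and $F_w$ is bounded on
$(K\times\Wc)\cap C_w$, since a flow in $K$ on a bounded half-open interval then
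extends to the endpoint.

The following examples satisfy all of these conditions, including (U). They use
the disc $\Delta:=\{x\in\R^2:x_1^2+(x_2+1)^2\le1\}$, which touches the $x_1$-axis
from below at the origin.

\begin{example}[points of $\Lambda$ accumulate outside $\Lambda$]\label{ex:L}
Consider the nominal system on $\R^3$ with
\[
C=\{x:x_3\ge0\},\quad F(x)=(1,0,x_2),\quad K=D=\Delta\times\{0\},\quad G(x)=x.
\]
Every $x\in K\setminus\{0\}$ has $x_2<0$, so $\Lambda=K\setminus\{0\}\subset D$.
Thus \ref{A4} concerns only the origin, where $F(0)=(1,0,0)\in T_K(0)$. However,
$\phi(t,0)=(t,0,0)$ is a complete solution that leaves $K$. This also refutes the
nominal result \cite[Theorem 4.3]{CS1}. \eoe
\end{example}

\begin{example}[a disturbance that is not admissible at nearest points]\label{ex:w}
On $\R^2$, let $K=\Delta$, $D_w=\emptyset$, $\Wc=\{0,1\}$, and
\[
C_w=\{(x,w_c):w_cx_2=0\},\qquad F_w(x,w_c)=(w_c,0).
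\]
Here $C=\R^2$ and $L_w=\emptyset$. The origin is the only point of $K$ at which
$w_c=1$ is admissible, and $(1,0)\in T_K(0)$, so \ref{A4} holds. Condition (U)
holds because $\Psi(0)=\Wc$ and $\Psi\equiv\{0\}$ near every other point of $K$.
However, $\phi(t,0)=(t,0)$ with $w_c\equiv1$ leaves $K$. \eoe
\end{example}

\begin{example}[flow or jump set not closed]\label{ex:closed}
Both systems below are nominal, with $G(x)=x$.
\begin{enumerate}[label=\roman*)]
\item Let $C=(0,\infty)$, $F\equiv1$, and $K=D=\{0\}$. Then $S=\emptyset$, so
\ref{A4} is vacuous, and $\phi(t,0)=t$ leaves $K$.
\item Let $K=C=\Delta$, $F\equiv(1,0)$, and $D=\{x\in\partial\Delta:x_1>0\}$. Then
$\Lambda=D$ and \ref{A4} holds. Neither a flow nor a jump is possible from the
origin, so the trivial solution there is maximal and not complete. \eoe
\end{enumerate}
\end{example}

\section{Sufficient Conditions for Robust and Nominal Forward Invariance}
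\label{sec:main}

\subsection{Sufficient Conditions for Nominal Forward Invariance}

Without disturbances, the correction is easy to state. The next result follows
from Theorem~\ref{thm:main} and is proved in Section~\ref{sec:empty}.

\begin{theorem}[nominal forward (pre-)invariance]\label{thm:nom}
Consider a nominal system with $C$ closed, and let Assumption~\ref{as:data} hold.
The set $K$ is forward pre-invariant if
$\cl\Lambda\cap\cl{C\setminus K}\subset\Lambda$. It is forward invariant if, in
addition, $\cl\Lambda\subset D$ and $(\star)$ holds. In particular, the nominal
claim of \cite{CS1} is true as printed when $C$ and $\Lambda$ are closed.
\end{theorem}

\subsection{Sufficient Conditions for Robust Forward Invariance}

\begin{definition}[exceptional sets]\label{def:E}
The set $E_1$ consists of the points $\xi\in K\cap\cl{C\setminus K}$ that have no
neighborhood $U$ with either of the following properties:
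\begin{enumerate}[label=(\alph*)]
\item\label{a} $\xi\in C$ and, for every $(x,w_c)\in C_w$ with
$x\in U\setminus K$, some $y\in P_S(x)$ satisfies $(y,w_c)\in C_w\setminus L_w$;
\item\label{b} some compact convex set $Q$ disjoint from $T_{C\setminus K}(\xi)$
contains $F_w(x,w_c)$ for every $(x,w_c)\in C_w$ with $x\in U\setminus K$.
\end{enumerate}
The set $E_2$ consists of the points $\xi\in K\setminus D$ such that $\xi\notin C$
or $\xi\in\cl\Lambda$.
\end{definition}

Property \ref{a} says that \ref{A4} is available at nearest points. Property
\ref{b} says that no nearby velocity points into $C\setminus K$.

\begin{theorem}[robust forward (pre-)invariance]\label{thm:main}
Let Assumption~\ref{as:data} hold.
\begin{enumerate}[label=\arabic*)]
\item\label{m1} A solution pair from $K$ can leave $K$ only by flowing from a
point of $E_1$ into $C\setminus K$.
\item\label{m2} A nontrivial solution pair starts from every point of
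$K\setminus E_2$.
\item\label{m3} If $(\star)$ holds, every maximal solution pair that stays in $K$
is complete or ends at a point of $E_2$.
\end{enumerate}
Consequently, $K$ is robustly forward pre-invariant if $E_1=\emptyset$. It is
robustly forward invariant if, in addition, $E_2=\emptyset$ and $(\star)$ holds.
\end{theorem}

Items \ref{m1} and \ref{m2} both come from the following estimate.

\begin{lemma}[nearest-point estimate]\label{lem:near}
Let $S\subset\R^n$ be closed, let $\lambda\ge0$, and let $z:[a,b]\to\R^n$ be
absolutely continuous with $z(a)\in S$. Suppose that, for almost every $t$, there
are $y\in P_S(z(t))$ and $u\in T_S(y)$ with $|\dot z(t)-u|\le\lambda|z(t)-y|$.
Then $z([a,b])\subset S$.
\end{lemma}

\begin{proof}
The function $\rho:=|z|_S^2$ is absolutely continuous. Fix $t\in(a,b)$ at which
$\rho$ and $z$ are differentiable and $y,u$ exist. If $y+h_iu_i\in S$ with
$u_i\to u$ and $h_i\searrow0$, then $|z(t)-y-h_iu_i|^2\ge|z(t)-y|^2$. Expanding
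and passing to the limit gives $\langle z(t)-y,u\rangle\le0$. Also,
$\rho(s)\le|z(s)-y|^2$ for all $s$, with equality at $s=t$, so the two sides have
the same derivative at $t$. Hence
\[
\dot\rho(t)=2\langle z(t)-y,\dot z(t)\rangle
\le2\langle z(t)-y,\dot z(t)-u\rangle\le2\lambda\rho(t).
\]
Thus $e^{-2\lambda t}\rho(t)$ is nonincreasing. It is nonnegative and vanishes at
$a$, so $\rho\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Item \ref{m1}.} Let $(\phi,w)$ start in $K$, and let $j$ be the least index
for which $z:=\phi(\cdot,j)$ takes a value $z(b)\notin K$. We have $z(t_j)\in K$,
by \ref{A3} if $j>0$, and $z(t)\in C$ for $t\in(t_j,b)$. Put
\[
a:=\sup\{t\in[t_j,b]:z(t)\in K\},\qquad \xi:=z(a).
\]
Either $a=t_j$ or $\xi$ is a limit of points of the closed set $S$. In both cases
$\xi\in K$. Therefore $a<b$, the flow lies in $C\setminus K$ on $(a,b)$, and
$\xi\in K\cap\cl{C\setminus K}$. To show that $\xi\in E_1$, we rule out \ref{a}
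and \ref{b}, moving $b$ closer to $a$ as needed.

Suppose \ref{a} holds, so that $\xi\in S$. For $t\in(a,b)$, write
$\omega:=w_c(t,j)$ and take $y\in P_S(z(t))$ with
$(y,\omega)\in C_w\setminus L_w$. By \eqref{eq:near}, both $z(t)$ and $y$ lie in
the neighborhood of $\xi$ given by \ref{A2}. By \ref{A2} and \ref{A4}, for almost
every $t$,
\[
\dot z(t)\in F_w(y,\omega)+\lambda|z(t)-y|\B\subset T_S(y)+\lambda|z(t)-y|\B .
\]
Lemma~\ref{lem:near} then keeps $z$ in $S\subset K$, a contradiction.

Suppose \ref{b} holds. The quotients $(z(t)-\xi)/(t-a)$ are averages of $\dot z$,
so they lie in $Q$. They have a cluster point as $t\searrow a$, and it belongs to
$Q\cap T_{C\setminus K}(\xi)$, a contradiction.

\smallskip
\emph{Item \ref{m2}.} Let $\xi\in K\setminus E_2$. If $\xi\in D$, a jump is
possible. Otherwise $\xi\in S\setminus\cl\Lambda$. Choose $r>0$ so that
$A:=S\cap(\xi+2r\B)$ misses $\Lambda$ and lies in the neighborhood of $\xi$ given
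by \ref{A2}. On $A$, the map $F_w(\cdot,0)$ is Lipschitz with nonempty compact
convex values, by \ref{A1} and \ref{A2}. Lemma~\ref{lem:sel} and \ref{A4} give a
Lipschitz function $f:\R^n\to\R^n$, with constant $\mu$ say, such that
\[
f(y)\in F_w(y,0)\subset T_S(y)\qquad\text{for all }y\in A.
\]
By Picard's theorem, $\dot z=f(z)$, $z(0)=\xi$ has a solution on some
$[0,\varepsilon]$ with $|z-\xi|\le r$. By \eqref{eq:near}, every $y\in P_S(z(t))$
lies in $A$, so $f(y)\in T_S(y)$ and $|\dot z(t)-f(y)|\le\mu|z(t)-y|$.
Lemma~\ref{lem:near} keeps $z$ in $S$, and hence in $A$. Thus $z$ is a flow of
$\Hw$ with $w_c\equiv0$.

\smallskip
\emph{Item \ref{m3}.} Take a maximal pair that stays in $K$ and has a bounded
domain. If its last interval were open to the right, its tail from an interior
time of that interval would be a maximal pair from $S$, contrary to $(\star)$.
So the domain has a last point. The state there lies in $E_2$, since otherwise
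item \ref{m2} would extend the pair.
\end{proof}

\begin{remark}[comparison with the original proof]
In the case of flows, the proof in \cite{CS1} makes three tacit steps:
\begin{itemize}
\item it applies \ref{A4} at a nearest point without excluding $L_w$;
\item it applies (U) at that moving point, although the neighborhood in (U) may
shrink;
\item it supposes that the exit point lies in $C$.
\end{itemize}
These steps fail in Examples~\ref{ex:L}, \ref{ex:w}, and \ref{ex:closed}\,i),
respectively, and together they are the content of \ref{a}. Property \ref{b}
covers further points, by the standard argument on initial velocities; compare
\cite[Lemma 5.26]{GST} and \cite{Reynaud}. To continue a solution, \cite{CS1}
invokes \cite[Proposition 6.10]{GST} at a point of $K\setminus D$. That result
requires the point to be in the flow set and tangency to hold at all nearby
points, which is what $\xi\notin E_2$ provides. Example~\ref{ex:closed}\,ii) shows
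that this can fail. Condition (U) is not needed in Theorem~\ref{thm:main}, and
$E_2=\emptyset$ implies $\Lambda\subset D$.
\end{remark}

\subsection{Sufficient Conditions for the Absence of Exceptional Points}
\label{sec:empty}

The set $E_1$ is empty whenever $C\subset K$, as in the inverter application of
\cite{CS1}. The next result gives further tests. They are not used in the proof
of Theorem~\ref{thm:main}.

\begin{proposition}[tests for $E_1$ and $E_2$]\label{prop:tests}
Let Assumption~\ref{as:data} hold. A point $\xi\in S$ is not in $E_1$ if
\begin{enumerate}[label=\arabic*)]
\item\label{t1} $\xi\notin\cl\Lambda$, and $\Psi(x)\subset\Psi(y)$ for all
$x\notin K$ and $y\in\partial S$ near $\xi$; or
\item\label{t2} $\Psi(x)\subset\Psi(\xi)$ for all $x$ near $\xi$, and the closed
convex hull $Q_0$ of $\bigcup_{w_c\in\Psi(\xi)}F_w(\xi,w_c)$ is bounded and
disjoint from $T_C(\xi)$.
\end{enumerate}
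Moreover, if $C$ and $D$ are closed, the original condition $\Lambda\subset D$
implies $E_2=\emptyset$.
\end{proposition}

\begin{proof}
In case \ref{t1}, the points of $S$ nearest to an $x\notin K$ close to $\xi$ lie
in $\partial S\setminus\Lambda$ and close to $\xi$, by \eqref{eq:near}. This gives
\ref{a}. In case \ref{t2}, for small $\varepsilon>0$ the set
$Q:=Q_0+\varepsilon\B$ misses the closed cone $T_C(\xi)$. By \ref{A2}, it contains
$F_w(x,w_c)$ for all $(x,w_c)\in C_w$ with $x$ near $\xi$. This gives \ref{b}.
Under the last hypotheses, $K\setminus D\subset C$ and $\cl\Lambda\subset D$, so
$E_2=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nom}]
Since $C$ is closed, every $\xi\in K\cap\cl{C\setminus K}$ lies in $S$. If
$\xi\notin\cl\Lambda$, test \ref{t1} applies. Otherwise $\xi\in\Lambda$ by
hypothesis, and test \ref{t2} applies with $Q_0=F(\xi)$. Hence $E_1=\emptyset$.
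Also $K\setminus D\subset C$, so $\cl\Lambda\subset D$ gives $E_2=\emptyset$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

The last example shows that the correction retains the benefit of waiving
\ref{A4} on $L_w$.

\begin{example}[bouncing ball with uncertain drag and restitution]
Let $\Wc=\Wd=[0,1]$ and
\begin{align*}
C_w&=\{x\in\R^2:x_1\ge0\}\times\Wc, & F_w(x,w_c)&=(x_2,\,-1-w_cx_2),\\
D_w&=\{x\in\R^2:x_1=0,\ x_2\le0\}\times\Wd, & G_w(x,w_d)&=(0,\,-w_dx_2).
\end{align*}
Take $K=\{x\in C:2x_1+x_2^2\le1\}$, so that $\Lambda=\{0\}\times[-1,0)\subset D$.
The function $2x_1+x_2^2$ does not increase at jumps, and its derivative along
$F_w$ is $-2w_cx_2^2\le0$. It follows that Assumption~\ref{as:data} holds, and
$(\star)$ holds by boundedness. The set $K\cap\cl{C\setminus K}$ is a parabolic
arc that meets $\cl\Lambda$ only at $(0,-1)$. At that point every velocity has
first component $-1$, so test \ref{t2} applies. Test \ref{t1} applies on the rest
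of the arc. Since $C$ and $D$ are closed, $E_1=E_2=\emptyset$, and $K$ is robustly
forward invariant. \eoe
\end{example}

\section{Conclusion}

The conditions of \cite[Theorem 4.15]{CS1} do not by themselves imply robust
forward invariance, but they confine any failure to the sets $E_1$ and $E_2$.
Away from these sets, one nearest-point estimate both keeps solutions in $K$ and
continues them. Deciding what happens at a point of $E_1$ requires more
information. For nominal flows, the transversality conditions of \cite{Reynaud}
are one way to supply it.

\appendix
\section{An Auxiliary Result for Set-valued Maps}

The following standard fact is needed only when the flow map is set valued or is
not already Lipschitz on a full neighborhood.

\begin{lemma}[Lipschitz selection \cite{AF,McShane}]\label{lem:sel}
Let $A\subset\R^n$ be nonempty. Let $M:A\rightrightarrows\R^n$ have nonempty
compact convex values and satisfy $M(x)\subset M(y)+\lambda|x-y|\B$ for all
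$x,y\in A$. Then there is a Lipschitz function $f:\R^n\to\R^n$ with $f(x)\in M(x)$
for all $x\in A$.
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector in $\R^n$. For $x\in A$, put
\[
\sigma_x(p):=\max_{v\in M(x)}\langle p,v\rangle,\qquad
f(x):=\mathbb{E}\,[\sigma_x(g)\,g].
\]
Since $|\sigma_x(p)-\sigma_y(p)|\le\lambda|p||x-y|$ and $\mathbb{E}|g|^2=n$, the
function $f$ is $n\lambda$-Lipschitz on $A$. Each $\sigma_x$ is Lipschitz, hence
differentiable almost everywhere, and its gradient, where it exists, is the
maximizer in $M(x)$. Integration by parts gives
$f(x)=\mathbb{E}\,[\nabla\sigma_x(g)]$, which lies in the compact convex set
$M(x)$. Finally, extend each coordinate of $f$ to $\R^n$ by
$x\mapsto\inf_{y\in A}\,(f_i(y)+n\lambda|x-y|)$.
\end{proof}

\end{document}
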